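# Short proofs of tight decoupling and large ensemble decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Demeter's tight decoupling theorem by sampling the frequencies directly from the measure. The proof is self-contained and removes one of the theorem's hypotheses. The same elementary moment bound gives a short proof that large ensemble decoupling implies restriction estimates. We also prove Demeter's unconditional large ensemble decoupling with trilinear restriction as the only non-elementary input.

## 1. Results and previous work

The result that Demeter [D] calls his main theorem is Theorem 4.2, on tight decoupling. Sections 2 and 3 of [D] each have a main result as well, Theorems 2.1 and 3.1. We prove all three. Write $e(s)=e^{2\pi i s}$ and $\widehat\sigma(x)=\int e(\xi\cdot x)\,d\sigma(\xi)$.

### Tight decoupling

**Theorem A.** *Let $2\le p<\infty$ and let $\Gamma\subset\mathbb R^d$ be compact. The following are equivalent.*

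1. *$\Gamma$ supports a Borel probability measure $\sigma$ with $\widehat\sigma\in L^p(\mathbb R^d)$.*
2. *For every $R\ge1$ there is a set $\mathcal P_R\subset\Gamma$ of $N=\lceil R^{2d/p}\rceil$ points such that, uniformly in $R$,*
$$\frac1{|B(0,R)|}\int_{B(0,R)}\Big|\sum_{\xi\in\mathcal P_R}e(\xi\cdot x)\Big|^pdx\lesssim N^{p/2}.\tag{1}$$
3. *Along some sequence $R\to\infty$ there are sets $\mathcal P_R\subset\Gamma$ of $N\sim R^{2d/p}$ points satisfying (1).*

Theorem 4.2 of [D] also assumes that $\operatorname{supp}\sigma$ can be partitioned into sets of equal measure and arbitrarily small diameter. This is not automatic: it fails for normalized Lebesgue measure on $[0,1]\cup[2,2+\sqrt2]$. We do not need it.

### Large ensembles

Let $\sqrt R$ be an integer, and let $\mathcal Q_R$ be the grid of $R$ squares $q$ of side $R^{-1/2}$ in $[0,1]^2$. A *large ensemble* is a union of such squares. For $(x,t)\in\mathbb R^2\times\mathbb R$ put
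$$E_SF(x,t)=\int_SF(\xi)\,e(x\cdot\xi+t|\xi|^2)\,d\xi,\qquad E=E_{[0,1]^2}.$$
As stipulated in [D], the right side of a decoupling inequality carries a weight. For $B_R=B(z_0,R)$ we take $w_{B_R}(z)=(1+|z-z_0|/R)^{-100}$. Any exponent greater than $3$ could replace $100$.

**Theorem B.** *Let $2\le p\le4$ and $R=MJ$. Arrange $\mathcal Q_R$ in any way into $M$ rows of $J$ squares. Suppose that for all $F$ and $B_R$,*
$$\|EF\|_{L^p(B_R)}^p\le D\,J^{\frac p2-1}\operatorname{Avg}\sum_{j=1}^J\|E_{P_j}F\|_{L^p(w_{B_R})}^p,\tag{2}$$
*where the average is over the partitions in which each $P_j$ has one square from each row. If $D\le c_pJ^{p/2}$, with $c_p>0$ a small constant, then for all $|F|\le R$,*
$$\int_{B_{\sqrt R}}|EF|^p\lesssim D\log(2R)\,\big(R^{\frac{3+p}2}+R^3J^{\frac p2-1}\big).\tag{3}$$

Theorem 2.1 of [D] assumes the unaveraged inequality for every partition into sets of $M$ squares, with $D=C_\epsilon R^\epsilon$ and $J\sim R^\gamma$ for a fixed $0<\gamma\le1$. It concludes (3) with $C_\epsilon R^\epsilon$ in place of $D\log(2R)$. This follows from Theorem B: for $\epsilon<\gamma$ the condition on $D$ holds when $R$ is large, and the conclusion is trivial for bounded $R$.

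**Theorem C** ([D, Theorem 3.1]). *Let $S_1,\dots,S_N$ partition $[0,1]^2$ into large ensembles. Suppose each square in $[0,1]^2$ of side $L\ge R^{-1/2}$ meets $O(LN)$ of them. Then for $2\le p\le3$,*
$$\|EF\|_{L^p(B_R)}^p\lesssim_\epsilon R^\epsilon N^{\frac p2-1}\sum_i\|E_{S_i}F\|_{L^p(w_{B_R})}^p.$$

### Previous proofs

The simplest earlier proofs I know are those in [D]. Demeter, Jung and Ryou [DJR] obtain tight decoupling with arbitrary coefficients on curved manifolds. They use Bourgain's $\Lambda(p)$ theory, and their results do not cover the generality or range of Theorem A.

In 2026, OpenAI [O] announced a proof of the restriction conjecture in $\mathbb R^3$. Temur [T] derived the reverse square function estimate for the paraboloid from OpenAI's local smoothing manuscript. These statements imply Theorems 2.1 and 3.1 of [D], but they are far deeper, and we do not use them.

### What is new

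- **Theorem A.** The proof in [D] discretizes $\sigma$, bounds the discretization error, and thins the resulting points with random selectors. It then applies the Marcinkiewicz–Zygmund and Rosenthal inequalities and controls the number of surviving points. We take $N$ independent samples from $\sigma$, as in Maurey's empirical method [P]. The discretization, the thinning and the cardinality estimate all disappear, and the one moment bound needed follows from Taylor's formula.

- **Theorem B.** We keep the idea of averaging over partitions, for whose heuristics Demeter credits Guth. Making the rows independent lets the same moment bound replace both counting lemmas and the interpolation argument [D, 2.4–2.6]. The reduction to step functions, which [D] makes following Carbery [C], is done by an integration by parts. No wave packets are needed.

- **Theorem C.** We keep the Bourgain–Guth scheme [BG] used in [D]. That proof also uses small cap decoupling [DGW], the trilinear reverse square function estimate, and Rubio de Francia's inequality. We use only the $L^2$ trilinear restriction theorem, Plancherel's theorem and a count of quadruples. The gain here is in the prerequisites, since we write out cutoffs that [D] suppresses.

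## 2. A moment bound

**Lemma.** *Let $2\le p<\infty$. Let $X_1,\dots,X_N$ be independent complex random variables with $|X_n|\le1$, and put $v=\sum_n\mathbb E|X_n|^2$. Then*
$$\mathbb E\Big|\sum_nX_n\Big|^p\lesssim_p\Big|\sum_n\mathbb EX_n\Big|^p+v^{p/2}+v.$$

This is the bounded case of Rosenthal's inequality [R]. The method of proof is classical; compare [DFJ].

*Proof.* For $a,b\in\mathbb C$ with $|b|\le2$, Taylor's formula gives
$$|a+b|^p\le|a|^p+p|a|^{p-2}\operatorname{Re}(\bar ab)+C_p(1+|a|^{p-2})|b|^2.$$
Let $Z_k=\sum_{n\le k}(X_n-\mathbb EX_n)$ and $m=\max_k\mathbb E|Z_k|^p$. Take $a=Z_{k-1}$ and $b=X_k-\mathbb EX_k$. These are independent, so the linear term has mean zero. By Hölder's inequality,
$$\mathbb E|Z_k|^p\le\mathbb E|Z_{k-1}|^p+C_p(1+m^{1-2/p})\,\mathbb E|X_k|^2.$$
Summing gives $m\le C_pv(1+m^{1-2/p})$, and hence $m\lesssim_p v+v^{p/2}$. ∎

## 3. Proof of Theorem A

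**1 ⇒ 2.** Choose $\xi_1,\dots,\xi_N$ independently with law $\sigma$. For each $x$, the Lemma with $X_n=e(\xi_n\cdot x)$ gives
$$\mathbb E\Big|\sum_ne(\xi_n\cdot x)\Big|^p\lesssim N^p|\widehat\sigma(x)|^p+N^{p/2}.$$
Average over $B(0,R)$ and use $N^{p/2}\sim R^d$. The left side of (1) then has expectation $\lesssim(1+\|\widehat\sigma\|_p^p)N^{p/2}$, so (1) holds with probability at least $1/2$.

The points are almost surely distinct, by Wiener's argument. Indeed, for every $T>0$,
$$\mathbb P(\xi_1=\xi_2)\le\mathbb E\,e^{-\pi T^2|\xi_1-\xi_2|^2}=\int|\widehat\sigma(x)|^2\,T^{-d}e^{-\pi|x|^2/T^2}dx\le T^{-2d/p}\|\widehat\sigma\|_p^2,$$
and the right side tends to $0$ as $T\to\infty$.

**2 ⇒ 3** is trivial.

**3 ⇒ 1** is as in [D]. Let $\mu_R$ be the uniform probability measure on $\mathcal P_R$. By (1),
$$\int_{B(0,R)}|\widehat{\mu_R}|^p\lesssim R^dN^{-p/2}\lesssim1.$$
Since $\Gamma$ is compact, a subsequence of the $\mu_R$ converges weakly to a probability measure $\sigma$ on $\Gamma$. The Fourier transforms converge pointwise, so Fatou's lemma gives $\widehat\sigma\in L^p$. ∎

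## 4. Proof of Theorem B

Put $\rho=\sqrt R$ and $w=w_{B(0,R)}$.

**Step 1: reduction to step functions.** Let $B=B(0,\rho/200)$ and
$$A=\sup_{|F|\le R}\|EF\|_{L^p(B)}<\infty.$$
Let $A_0$ be the same supremum over functions constant on each $q$. We claim that $A\le2A_0$.

Given $|F|\le R$, obtain $F_1$ by averaging $F$ in $\xi_1$ over each grid interval. The function $H(\xi)=\int_0^{\xi_1}(F-F_1)(s,\xi_2)\,ds$ vanishes whenever $\rho\xi_1$ is an integer, so $|H|\le2R/\rho$. Integration by parts gives
$$E(F-F_1)=-2\pi i\big(x_1EH+2t\,E(\xi_1H)\big).$$
Hence
$$\|E(F-F_1)\|_{L^p(B)}\le2\pi\cdot\frac{3\rho}{200}\cdot\frac2\rho\,A\le\frac A4.$$
Averaging $F_1$ in $\xi_2$ costs at most another $A/4$ and produces a step function. Thus $A\le A_0+A/2$, which proves the claim.

Translating $B$ amounts to multiplying $F$ by a unimodular function, and $O(1)$ translates cover $B_{\sqrt R}$. It therefore suffices to bound $\int|EG|^pw$ by the right side of (3) when $|G|\le R$ and $G$ is constant on each $q$.

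**Step 2: sampling.** Put $V=\sum_q|E_qG|^2$. Permute the rows independently and uniformly, each within itself. The columns then form a uniformly random partition of the kind appearing in (2). Each column is distributed as the set $P$ obtained by choosing one square from each row, uniformly and independently.

Apply (2) on $B(z,R)$, multiply by $R^{-3}w(z)$, and integrate in $z$. Since $w\lesssim R^{-3}1_{B(0,R)}*w$ and $R^{-3}w*w\lesssim w$, we get
$$\int|EG|^pw\lesssim D\int J^{p/2}\,\mathbb E|E_PG|^p\,w.$$
At each point, $E_PG$ is a sum of $M$ independent variables bounded by $1$. Its mean is $EG/J$, and $v=V/J$. By the Lemma,
$$J^{p/2}\,\mathbb E|E_PG|^p\lesssim J^{-p/2}|EG|^p+V^{p/2}+J^{\frac p2-1}V.$$
The integral $\int|EG|^pw$ is finite and $DJ^{-p/2}\le c_p$, so the first term can be absorbed. This leaves
$$\int|EG|^pw\lesssim D\int\big(V^{p/2}+J^{\frac p2-1}V\big)w.\tag{4}$$

**Step 3: the size of $V$.** By Plancherel's theorem, $\int V(x,t)\,dx=\|G\|_2^2\le R^2$ for every $t$. Hence $\int Vw\lesssim R^3$.

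For a grid interval $I$ and $t\ne0$, put
$$h_I(y,t)=\rho\Big|\int_Ie(ys+ts^2)\,ds\Big|\le1.$$
If $I$ is at distance at least $n/\rho$ from the critical point $-y/(2t)$, with $n\ge1$, integration by parts gives $h_I\lesssim R/(n|t|)$. There are $\rho$ intervals, so
$$\sum_Ih_I^2\lesssim u(t):=\min(\rho,\,1+R/|t|).$$
Since $|E_{I\times I'}G(x,t)|\le h_I(x_1,t)h_{I'}(x_2,t)$, we have $V\lesssim u(t)^2$. Therefore
$$\int V^{p/2}w\lesssim R^2\int u(t)^{p-2}(1+|t|/R)^{-100}dt\lesssim R^2(\rho^{p-1}+R)\log(2R),$$
as one sees by splitting the integral at $|t|=\rho$ and $|t|=R$. Since $R^2\rho^{p-1}=R^{(3+p)/2}$, inserting these bounds in (4) proves (3). ∎

## 5. Proof of Theorem C

The *spectrum* of a function is the support of its Fourier transform, and $D(a,r)$ denotes a closed disc. Fix a Schwartz function $\eta$ on $\mathbb R^3$ with spectrum in the unit ball and $|\eta|\ge1$ on the unit ball. Put $\eta_r=\eta(\cdot/r)$. Norms in this section are over $\mathbb R^3$.

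### A scale-invariant formulation

Let $\rho\ge1$ and $n>0$ be real. Call a finite family of Schwartz functions $f_i$ *$(\rho,n)$-admissible* if $f_i$ has spectrum in
$$\{(\xi,\tau):\ \xi\in\Omega_i,\ |\tau-|\xi|^2|\le\rho^{-2}\},$$
where the sets $\Omega_i\subset D(0,2)$ satisfy:

- **(a)** each disc of radius $r\ge1/\rho$ meets at most $rn$ of them;
- **(b)** each disc of radius $1/\rho$ meets at most $16$ of them.

For such a family write
$$f=\sum_if_i,\qquad\Lambda=n^{\frac p2-1}\sum_i\|f_i\|_p^p.$$
Let $\Delta(\rho)$ be the least constant such that $\|f\|_p^p\le\Delta(\rho)\Lambda$ for all $n$ and all admissible families. For a nonzero family, (a) forces $n\ge1$, and (b) allows only $O(\rho^2)$ nonzero terms. So $\Delta(\rho)\lesssim\rho^4$.

In Theorem C we may centre $B_R$ at the origin. The functions $f_i=\eta_{10R}E_{S_i}F$ are $(\sqrt R,CN)$-admissible, with $\Omega_i$ the closed $\frac1{10R}$-neighbourhood of $S_i$. Moreover $|f|\ge|EF|$ on $B_R$, and $|\eta_{10R}|^p\lesssim w_{B_R}$. It therefore suffices to prove $\Delta(\rho)\lesssim_\epsilon\rho^\epsilon$.

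We will show that for $\rho\ge K\ge2$,
$$\Delta(\rho)\le C\log K\cdot\Delta(\rho/K)+C_{K,\epsilon}\rho^\epsilon,\tag{5}$$
with $C$ independent of $K$. Choosing $K$ so that $C\log K\le K^\epsilon/2$ and iterating then finishes the proof.

### Step 1: rescaling

Take a smooth $\phi$ supported in $D(0,2)$ whose integer translates sum to $1$. For $\alpha\in K^{-1}\mathbb Z^2\cap D(0,3)$, let $P_\alpha$ be the Fourier multiplier with symbol $\phi(K(\xi-\alpha))$. Then $f=\sum_\alpha P_\alpha f$. Interpolating between Plancherel's theorem and the bound $\|P_\alpha g\|_\infty\lesssim\|g\|_\infty$ gives
$$\sum_\alpha\|P_\alpha g\|_p^p\lesssim\|g\|_p^p.\tag{6}$$

The affine change of frequency variables
$$(\xi,\tau)\mapsto\big(K(\xi-\alpha),\ K^2(\tau-2\alpha\cdot\xi+|\alpha|^2)\big)$$
multiplies $\tau-|\xi|^2$ by $K^2$. It turns $(P_\alpha f_i)_i$ into a $(\rho/K,n/K)$-admissible family. Apply the definition of $\Delta(\rho/K)$, sum over $\alpha$, and use (6):
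$$K^{\frac p2-1}\sum_\alpha\|P_\alpha f\|_p^p\lesssim\Delta(\rho/K)\Lambda.\tag{7}$$

### Step 2: transverse triples

Call $(\alpha_1,\alpha_2,\alpha_3)$ *transverse* if no line meets all three discs $D(\alpha_j,3/K)$. The normals to the paraboloid over these discs are then uniformly linearly independent, with a bound depending on $K$. We use the following case of the theorem of Bennett, Carbery and Tao [BCT, Theorem 1.16 and Lemma 2.2].

> **Trilinear restriction.** If $(\alpha_1,\alpha_2,\alpha_3)$ is transverse and $g_j$ has spectrum in $\{\xi\in D(\alpha_j,3/K),\ |\tau-|\xi|^2|\le10/\rho\}$, then
> $$\int_{B(0,\rho)}|g_1g_2g_3|\lesssim_{K,\epsilon}\rho^{\epsilon-3/2}\prod_j\|g_j\|_2.$$

Fix a transverse triple and points $y_j\in\mathbb R^3$, and put $h_j=P_{\alpha_j}f(\cdot+y_j)$. We claim that, uniformly in the $y_j$,
$$\int|h_1h_2h_3|^{p/3}\lesssim_{K,\epsilon}\rho^\epsilon\Lambda.\tag{8}$$

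For any $h$, put $h^*(z)=\rho^{-3/2}\|\eta_\rho\,h(z+\cdot)\|_2$. Apply trilinear restriction to $g_j=\eta_\rho\,h_j(z+\cdot)$, and then Jensen's inequality, using $p/3\le1$. This gives
$$\rho^{-3}\int_{B(z,\rho)}|h_1h_2h_3|^{p/3}\lesssim_{K,\epsilon}\rho^\epsilon\prod_jh_j^*(z)^{p/3}\le\rho^\epsilon\sum_jh_j^*(z)^p.$$
After integrating in $z$, it remains to show that $\|h_j^*\|_p^p\lesssim\Lambda$.

Write $h_j=\sum_iu_i$ with $u_i=P_{\alpha_j}f_i(\cdot+y_j)$. By (b), the spectra of the functions $\eta_\rho\,u_i(z+\cdot)$ overlap at most $16$ times. By (a), at most $2n$ of these functions are nonzero. Plancherel's theorem and Hölder's inequality give
$$(h_j^*)^p\lesssim\Big(\sum_i(u_i^*)^2\Big)^{p/2}\lesssim n^{\frac p2-1}\sum_i(u_i^*)^p.$$
Finally, $(u_i^*)^2$ is the convolution of $|u_i|^2$ with a positive kernel of mass $\|\eta\|_2^2$. So $\|u_i^*\|_p\lesssim\|u_i\|_p\lesssim\|f_i\|_p$, and (8) follows.

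### Step 3: caps near a line

Suppose $\alpha$ ranges over grid points within $10/K$ of a line, and $g_\alpha$ has spectrum in the ball of radius $20/K$ about $(\alpha,|\alpha|^2)$. We claim that
$$\Big\|\sum_\alpha g_\alpha\Big\|_p^p\lesssim K^{\frac p2-1}\log K\sum_\alpha\|g_\alpha\|_p^p.\tag{9}$$

This is the classical $L^4$ argument; compare [F]. Choose $\psi_\alpha$ with $\|\psi_\alpha\|_1\lesssim1$ whose Fourier transform equals $1$ on that ball and vanishes outside its double. For arbitrary functions $g_\alpha$, put $T(g_\alpha)=\sum_\alpha\psi_\alpha*g_\alpha$. By Plancherel's theorem, $T:\ell^2L^2\to L^2$ has norm $O(1)$.

Let $s_\alpha$ be the scalar product of $\alpha$ with a unit vector along the line. An interval of length $1/K$ contains $s_\alpha$ for only $O(1)$ indices $\alpha$. Also, $|\alpha|^2-s_\alpha^2$ is constant up to an error $O(1/K)$.

Expand $\|T(g_\alpha)\|_4^4$ and write $s_j=s_{\alpha_j}$. A quadruple contributes only if
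$$s_1+s_2-s_3-s_4=O(1/K),\qquad s_1^2+s_2^2-s_3^2-s_4^2=O(1/K).$$
Eliminating $s_2$ gives $|s_1-s_3|\,|s_1-s_4|\lesssim1/K$. There are $O(K\log K)$ integer pairs $(a,b)$ with $|a|,|b|,|ab|\lesssim K$. So each $\alpha_1$ occurs in $O(K\log K)$ contributing quadruples, and by symmetry the same holds for the other indices.

By the AM–GM inequality, $T:\ell^4L^4\to L^4$ has norm $O((K\log K)^{1/4})$. Riesz–Thorin interpolation gives (9).

### Step 4: the Bourgain–Guth dichotomy

Fix $z\in\mathbb R^3$, and put
$$g_\alpha=\eta_K\,P_\alpha f(z+\cdot),\qquad a_\alpha(z)=\|g_\alpha\|_p.$$
These functions have the spectra required in Step 3. Call $\alpha$ *large* if $a_\alpha\ge K^{-2}\max_\beta a_\beta$. There are $O(K^2)$ indices, so the remaining $g_\alpha$ have total norm $O(\max_\beta a_\beta)$.

If the large $\alpha$ all lie within $10/K$ of a line, apply (9) to them.

Otherwise, choose large $\alpha_1,\alpha_2$ as far apart as possible, and a large $\alpha_3$ more than $10/K$ from the line through them. The smallest altitude of this triangle exceeds $10/K$. The triangle therefore fits in no strip of width $6/K$, and the triple is transverse. In this case
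$$\Big\|\sum_\alpha g_\alpha\Big\|_p\lesssim K^4(a_{\alpha_1}a_{\alpha_2}a_{\alpha_3})^{1/3}.$$

In both cases,
$$\|\eta_Kf(z+\cdot)\|_p^p\lesssim K^{\frac p2-1}\log K\sum_\alpha a_\alpha(z)^p+K^{4p}\sum_{\text{transverse}}\ \prod_{j=1}^3a_{\alpha_j}(z)^{p/3}.\tag{10}$$

Put $r=p/3\le1$. Each $g=g_\alpha$ has spectrum in a fixed ball, so
$$\|g\|_\infty\lesssim\|g\|_1\le\|g\|_\infty^{1-r}\int|g|^r.$$
Hence $\|g\|_\infty^r\lesssim\int|g|^r$, and so $\|g\|_p^p\le\|g\|_\infty^{2r}\int|g|^r\lesssim(\int|g|^r)^3$. That is,
$$a_\alpha(z)^{p/3}\lesssim\int|\eta_K(y)|^{p/3}\,|P_\alpha f(z+y)|^{p/3}\,dy.$$
By Fubini's theorem and (8), the last term of (10) has integral in $z$ at most $C_{K,\epsilon}\rho^\epsilon\Lambda$.

Now integrate (10) in $z$ and divide by $\|\eta_K\|_p^p$:
$$\|f\|_p^p\lesssim K^{\frac p2-1}\log K\sum_\alpha\|P_\alpha f\|_p^p+C_{K,\epsilon}\rho^\epsilon\Lambda.$$
Together with (7), this proves (5), and hence Theorem C. ∎
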